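\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\rips}{\mathcal R}
\newcommand{\srips}{\mathcal{SR}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Optimal Approximation of the Subdivision-Rips Bifiltration]{Optimal Approximation of the Subdivision-Rips Bifiltration for Doubling Metrics and Euclidean Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

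\begin{abstract}
Lesnick and McCabe approximated the subdivision-Rips bifiltration of an $n$-point doubling metric to within a factor of $1+\eps$ using skeleta of polynomial size, and Alonso reduced the size to $O(n)$ for fixed $\eps$ and dimension. We determine the dependence on $\eps$. In doubling dimension $d$, we construct a $1$-critical cubical approximation with $n\,2^{O(1/\eps)^d}$ cells in total. For fixed $\eps$ and $d$, it can be computed in expected time $O(n\log n)$. In a normed space of fixed dimension $d\geq 2$, we show that $n\,2^{O(\eps^{-(d-1)/2})}$ cells suffice. Subdividing gives simplicial bifiltrations whose fixed-dimensional skeleta obey bounds of the same form. Both exponents are optimal, already for $H_0$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the approximation theorem of Lesnick and McCabe \cite{LM} for Sheehy's \emph{subdivision-Rips bifiltration} $\srips(-)$ \cite{Sheehy12}. Our goal is a version of that theorem which is sharp in the accuracy as well as in the number of points.

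\subsection{Context}
The bifiltration $\srips(X)$ refines the Rips filtration of a finite metric space $X$ by a density parameter. It is robust to outliers \cite{BL}, but its exact models can have exponential size, even for planar point sets. For general metrics, the same is true of approximations with any factor below $\sqrt2$ \cite{LMnerve}.

Throughout, let $n=|X|$. For fixed $\eps>0$ and fixed doubling dimension $d$, Lesnick and McCabe \cite[Theorem 1.1]{LM} gave a $(1+\eps)$-approximation to $\srips(X)$ with $k$-skeleton of size $O(n^{k+2})$. Alonso \cite{Alonso} then obtained size $O(n)$, by extending his sparsification of the multicover bifiltration. That sparsification is computed in time $O(n\log\Phi)$, where $\Phi$ is the spread of $X$. To our knowledge, these are the best bounds in the literature.

The dependence on $n$ is thus settled, and what remains is the hidden constant, which \cite{LM} identifies as an obstacle to computation. Both constructions work with subsets of a local net. The constant in \cite{LM} is governed by $2^{(16/\eps)^d}$, and even for $X\subset\R^d$ such a net can have on the order of $\eps^{-d}$ points. We ask how much of this cost is necessary.

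\subsection{Contributions}
By a \emph{cellular bifiltration} we mean a bifiltration of a finite regular cell complex that is $1$-critical, i.e., each cell has a single index of appearance. Its barycentric subdivision is a homeomorphic $1$-critical simplicial bifiltration. As in \cite{LM}, our approximations are exact in the density parameter.

\begin{theorem}\label{Thm:Doubling}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1]$, $d\geq1$, and $\mu=(C/\eps)^d$. If $X$ has doubling dimension at most $d$, then $\srips(X)$ has a $(1+\eps)$-approximation by a cellular bifiltration $\mathcal Z$ such that
\begin{itemize}
\item[(i)] $\mathcal Z$ has at most $n\,2^\mu$ cells, counting all dimensions,
\item[(ii)] for every $k\geq0$, the $k$-skeleton of the barycentric subdivision of $\mathcal Z$ has size at most $n(k+2)^\mu$.
\end{itemize}
The cells of $\mathcal Z$ are cubes, and $\mathcal Z$ can be computed in expected time $2^{O(d)}n\log n+O(n\,2^\mu)$.
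\end{theorem}

For point clouds in a normed space, the power of $1/\eps$ in the exponent can be more than halved.

\begin{theorem}\label{Thm:Normed}
For each $d\geq2$, there is a constant $C_d$ with the following property. If $\eps\in(0,1]$ and $X$ lies in a $d$-dimensional normed space, then $\srips(X)$ has a $(1+\eps)$-approximation by a cellular bifiltration satisfying \textup{(i)} and \textup{(ii)} with
\[\mu=C_d\,\eps^{-(d-1)/2}.\]
\end{theorem}

Our lower bounds concern $H_0$, so they bound the size of the $0$-skeleton of any simplicial or cellular approximation. When $d$ denotes a doubling dimension in a lower bound, we assume that $2^d$ is an integer, as it is for the doubling dimension of every finite space.

\begin{theorem}\label{Thm:Lower}
Let $\eps\in(0,1/6]$. Consider one of the following classes of metric spaces, with the indicated value of $m_0$:
\begin{itemize}
\item[(i)] spaces of doubling dimension at most $d\geq 1$, with $m_0=(6\eps)^{-d}$,
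\item[(ii)] subsets of $\ell_p^d$, where $d\geq2$ and $1<p<\infty$, with $m_0=c_{d,p}\,\eps^{-(d-1)/2}$ for a suitable $c_{d,p}>0$,
\item[(iii)] subsets of Hilbert space of doubling dimension at most $d\geq1$, with $m_0=(2600\,\eps\log_2(1/\eps))^{-d}$.
\end{itemize}
For all integers $2\leq m\leq m_0$ and $n\geq2m$, the class contains an $n$-point space $X$ such that every $(1+\eps)$-approximation $\mathcal G$ to $\srips(X)$ has an index $(j,r)$ with
\[\dim H_0(\mathcal G_{(j,r)})\geq\left\lfloor\frac{n}{2m}\right\rfloor2^m.\]
\end{theorem}

\begin{corollary}\label{Cor:Optimal}
Fix integers $d\geq2$ and $k\geq0$, let $\eps$ be sufficiently small, and let $n\geq\eps^{-d}$. The optimal worst-case size of the $k$-skeleton of a simplicial $(1+\eps)$-approximation to $\srips(X)$ is
\[n\,2^{\Theta(\eps^{-d})}\ \text{ in doubling dimension }d,\qquad n\,2^{\Theta(\eps^{-(d-1)/2})}\ \text{ in Euclidean }\R^d.\]
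The same holds for the total number of cells of a cellular approximation.
\end{corollary}

The theorems also show how quickly $\eps$ may decrease with $n$. In fixed doubling dimension $d$, skeleta of polynomial size can be guaranteed if and only if $\eps=\Omega((\log n)^{-1/d})$. In $\R^d$, the condition is $\eps=\Omega((\log n)^{-2/(d-1)})$. By Theorem~\ref{Thm:Lower}\,(iii), the saving in Theorem~\ref{Thm:Normed} requires low ambient dimension: it does not extend to Euclidean data that merely has low doubling dimension.

The robustness theorem of \cite{BL} shifts both parameters, so one might hope to escape the lower bound by also allowing a small relative error $\delta$ in the density. We call the result a \emph{$(1+\eps,\delta)$-approximation}; see Section~\ref{Sec:Interleavings}. The exponent is unchanged by this relaxation.

\begin{theorem}\label{Thm:Slack}
There are absolute constants $\delta,c,d_0>0$ with the following property. For $\eps\in(0,1/6]$, $d\geq d_0$, and $n\geq(3\eps)^{-d}$, there is an $n$-point space $X$ of doubling dimension at most $d$ such that every $(1+\eps,\delta)$-approximation $\mathcal G$ to $\srips(X)$ has an index $(j,r)$ with
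\[\dim H_0(\mathcal G_{(j,r)})\geq n\,2^{c(6\eps)^{-d}}.\]
\end{theorem}

One quantity is left undetermined. If one insists on simplices and counts them in all dimensions at once, then our constructions have size $n\,2^{O(\mu\log\mu)}$. We do not decide whether the factor $\log\mu$ is needed there.

\subsection{Proof Strategy}
For both upper bounds, we build a cell complex whose cells are labelled by subsets of $X$, and we let the cardinality of a label be its density parameter. If the cells whose labels contain a given set always form an empty or contractible subcomplex, then the result models a subdivision bifiltration (Lemma~\ref{Lem:Labelled}).

For Theorem~\ref{Thm:Doubling}, the cells are intervals in a poset of sets of net-tree nodes. For Theorem~\ref{Thm:Normed}, we embed $X$ almost isometrically in $\ell_\infty^m$, with $m=O(\eps^{-(d-1)/2})$, and use a grid. We keep only the grid cells that contain the center of the bounding box of some convex set of bounded diameter in the original space. These centers form a convex set, which gives contractibility. Bronshtein's bound on the entropy of convex bodies shows that few cells are kept.

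For the lower bounds, we find point sets whose Rips complexes are constant over a range of scales, and equal there to the independence complex of a prescribed graph.

\subsection{Related Work}
Sparsification by net-trees goes back to Sheehy \cite{Sheehy13}. The work closest to Theorem~\ref{Thm:Doubling} is \cite{Alonso}, which accounts for density by weighting each net point with the number of points it represents. Linear size is due to that paper, and we expect that a bound like Theorem~\ref{Thm:Doubling}\,(ii) can also be extracted from it. What Theorem~\ref{Thm:Doubling} adds is the optimal total cell count, $1$-criticality, and a running time independent of the spread. In a different direction, Kolbe and Mayr \cite{KM} obtain randomized additive approximations to the homology of $\srips(X)$ by subsampling.

Cubes indexed by intervals of sets appear in the rhomboid tiling of Edelsbrunner and Osang \cite{EO}. Rips complexes are treated as nerves of $\ell_\infty$-balls in \cite{CJS}, and approximated by towers of grids in \cite{CKR}. Lemma~\ref{Lem:Convex} is a grid version of a known property of the orthants met by a convex set, whose patterns were studied by Lawrence \cite{Lawrence}.

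Lower bounds via ranks of structure maps and Tur\'an graphs appear in \cite[Corollary 1.5\,(ii)]{LMnerve} and \cite{McCabe}, without control of the dimension. Points on a circle are used to rule out small exact models in \cite{LMnerve}. Theorem~\ref{Thm:Lower} makes these examples quantitative. The proof of Theorem~\ref{Thm:Slack} applies the graph construction of Feige et al.\ \cite{FGLSS} to an expander code \cite{SS}.

\subsection{Outline}
Section~\ref{Sec:Prelim} collects definitions and tools. Sections~\ref{Sec:Doubling} and~\ref{Sec:Normed} give the two constructions, and Section~\ref{Sec:Lower} gives the lower bounds. The algorithm for Theorem~\ref{Thm:Doubling} is in Section~\ref{Sec:Computation}.

\section{Preliminaries}\label{Sec:Prelim}
We write $\partial$ for the metric and $B(x,r)$ for a closed ball. Homology is taken over a field. We assume $n\geq2$, the other cases being trivial. Topological statements about a poset refer to its order complex.

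\subsection{Filtrations and Bifiltrations}
The Rips complex $\rips(X)_r$ consists of the non-empty subsets of $X$ of diameter at most $2r$. For a simplicial complex $L$ and $j\in\N=\{1,2,\dots\}$, let $\mathcal S(L)_j$ be the order complex of the poset $\{A\in L\mid |A|\geq j\}$. A simplicial filtration $\mathcal F$ indexed by $[0,\infty)$ thus gives a bifiltration $\mathcal{SF}_{(j,r)}=\mathcal S(\mathcal F_r)_j$ indexed by $P=\N^{\mathrm{op}}\times[0,\infty)$. Taking $\mathcal F=\rips(X)$ gives $\srips(X)$.

We use the notion of size from \cite{LM}: the size of a finitely presented simplicial functor is the number of generators of its chain modules plus the number of relations of its $0$-chain module, in minimal presentations. We need two facts about it. The size of a $1$-critical bifiltration is its number of simplices. The $0$-skeleton of any $\mathcal G$ has size at least $\dim H_0(\mathcal G_p)$ for each $p\in P$.

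\subsection{Interleavings}\label{Sec:Interleavings}
Two functors $P\to\mathbf{Top}$ are \emph{weakly equivalent} if a zigzag of natural transformations, each a homotopy equivalence at every index, connects them. For $\delta\in[0,1)$, let
\[\phi(j,r)=\bigl(\lceil(1-\delta)j\rceil,(1+\eps)r\bigr).\]
A \emph{$\phi$-interleaving} of $\mathcal F$ and $\mathcal G$ is a pair of natural transformations $\mathcal F\to\mathcal G\circ\phi$ and $\mathcal G\to\mathcal F\circ\phi$ whose two composites are given by structure maps. We call $\mathcal G$ a \emph{$(1+\eps,\delta)$-approximation} to $\mathcal F$ if they are weakly equivalent to $\phi$-interleaved functors. For $\delta=0$, this is the \emph{$(1+\eps)$-approximation} of \cite{LM}. The map $H_0(\mathcal F_p)\to H_0(\mathcal F_{\phi^2(p)})$ then factors through $H_0(\mathcal G_{\phi(p)})$, so
\begin{equation}\label{Eq:Rank}
\dim H_0(\mathcal G_{\phi(p)})\geq\operatorname{rank}\bigl(H_0(\mathcal F_p)\to H_0(\mathcal F_{\phi^2(p)})\bigr).
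\end{equation}

\subsection{Labelled Complexes}
\begin{definition}
A \emph{labelled complex} is a finite regular cell complex $Z$ in which each cell $e$ has a \emph{birth} $b(e)\in[0,\infty)$ and a non-empty \emph{label} $\Lambda(e)\subset X$, such that $b(e')\leq b(e)$ and $\Lambda(e')\supset\Lambda(e)$ for every face $e'$ of $e$. Its cellular bifiltration $\mathcal Z$ is the one in which $e$ appears at $(|\Lambda(e)|,b(e))$.

For non-empty $A\subset X$, let $Z[A]$ be the subcomplex of cells whose labels contain $A$, and let $Z[A]_r$ be the part of it born by time $r$. We call $Z$ \emph{good} if each $Z[A]_r$ is empty or contractible. The \emph{nerve} of $Z$ is the filtration $\mathcal A_r=\{A\mid Z[A]_r\neq\emptyset\}$.
\end{definition}

The next lemma is a combinatorial form of the multicover nerve theorem \cite{Sheehy12,BL}.

\begin{lemma}\label{Lem:Labelled}
If $Z$ is good and its nerve satisfies
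\begin{equation}\label{Eq:Sandwich}
\rips(X)_r\subset\mathcal A_r\subset\rips(X)_{(1+\eps)r}\qquad\text{for all }r\geq0,
\end{equation}
then $\mathcal Z$ is a $(1+\eps)$-approximation to $\srips(X)$.
\end{lemma}

\begin{proof}
Quillen's fiber lemma \cite{Quillen} says that a map of finite posets is a homotopy equivalence if the preimage of each principal up-set is contractible. Order the cells of $\mathcal Z_{(j,r)}$ by reverse inclusion. Then $\Lambda$ is a poset map to $\{A\in\mathcal A_r\mid|A|\geq j\}$. The preimage of the up-set of $A$ is the poset of cells of $Z[A]_r$, which is contractible. These maps are natural in $(j,r)$, so the barycentric subdivision of $\mathcal Z$ is weakly equivalent to $\mathcal{SA}$. The inclusions \eqref{Eq:Sandwich} interleave $\mathcal{SA}$ with $\srips(X)$.
\end{proof}

\begin{lemma}\label{Lem:Flags}
Suppose $Z$ has $N$ cells, each with the face poset of a convex polytope with at most $f$ facets. Then its barycentric subdivision has at most $N(k+1)^f$ simplices of dimension at most $k$.
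\end{lemma}

\begin{proof}
Each such simplex can be written as a chain $e_0\subset\dots\subset e_k$, with repetitions allowed. A face of $e_k$ is determined by the facets of $e_k$ containing it. So the chain is determined by $e_k$ together with, for each facet of $e_k$, the number of $e_0,\dots,e_{k-1}$ lying in that facet.
\end{proof}

\subsection{Doubling Dimension and Net-Trees}
A metric space has \emph{doubling dimension} at most $d$ if each of its balls is covered by at most $2^d$ balls of half the radius. We use the standard packing bound (see \cite[Section 2.4]{LM}): for $r_1\geq r_2>0$, a ball of radius $r_1$ in such a space contains at most $(4r_1/r_2)^d$ points with pairwise distances at least $r_2$.

\begin{theorem}[{\cite[Definition 2.1 and Theorem 3.1]{HM}}]\label{Thm:Net-Tree}
If $X$ has doubling dimension at most $d$, then in expected time $2^{O(d)}n\log n$ one can construct a rooted tree as follows. Its leaves are the points of $X$, and each internal node has at least two children. Each node $v$ has a representative $x_v$ in the set $X_v$ of leaves below $v$, and a level $\ell(v)$, which is $-\infty$ for leaves and an integer otherwise. Write $\ell^+(v)$ for the level of the parent of $v$, or $\infty$ if $v$ is the root. Then $\ell(v)<\ell^+(v)$, and
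\[B\bigl(x_v,\,0.3\cdot11^{\ell^+(v)-1}\bigr)\subset X_v\subset B\bigl(x_v,\,2.2\cdot11^{\ell(v)}\bigr).\]
\end{theorem}

\subsection{Approximation of Convex Bodies}
\begin{theorem}\label{Thm:Convex}
For each $d\geq2$ there is a constant $a_d$ such that the following hold for every $d$-dimensional normed space $(E,\|\cdot\|)$ and every $\eta\in(0,1]$.
\begin{itemize}
\item[(i)] \textup{(Dudley \cite{Dudley}.)} There is a linear map $J\colon E\to\R^m$, with $m\leq a_d\eta^{-(d-1)/2}$, such that $\|Jx\|_\infty\leq\|x\|\leq(1+\eta)\|Jx\|_\infty$ for all $x$.
\item[(ii)] \textup{(Bronshtein \cite{Bronshtein}.)} There is a family of at most $2^{a_d\eta^{-(d-1)/2}}$ compact convex sets such that every non-empty compact convex subset of the unit ball is within Hausdorff distance $\eta$ of one of them.
\end{itemize}
\end{theorem}

The sources measure Hausdorff distance in the Euclidean norm; John's theorem transfers their statements to any norm, changing only $a_d$. The coordinates of $J$ are the facet functionals of a polytope approximating the unit ball.

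\section{Proof of Theorem \ref{Thm:Doubling}}\label{Sec:Doubling}

\subsection{Construction of the Cubical Complex}
Fix a tree as in Theorem~\ref{Thm:Net-Tree}. Its set of nodes $V$ has fewer than $2n$ elements. For $i\in\Z$, put
\[s_i=11^i,\qquad t_i=5s_i/\eps,\qquad V_i=\{v\in V\mid\ell(v)\leq i<\ell^+(v)\}.\]
The sets $X_v$ with $v\in V_i$ partition $X$, and for distinct $u,v\in V_i$,
\begin{equation}\label{Eq:Packing}
\partial(x_u,x_v)>0.3\cdot11^{\ell^+(v)-1}\geq0.3s_i.
\end{equation}
Moreover, $X_v\subset B(x_v,2.2s_i)$ for each $v\in V_i$.

If $\ell(u)\leq i$, let $\pi_i(u)$ be the ancestor of $u$ in $V_i$, which may be $u$ itself. Otherwise, let $\pi_i(u)=u$. Thus $\pi_i$ fixes $V_{i'}$ pointwise for all $i'\geq i$. For non-empty $\sigma\subset V$, write
\[X_\sigma=\bigcup_{v\in\sigma}X_v,\qquad D_i(\sigma)=\diam\{x_v\mid v\in\pi_i\sigma\}.\]

\begin{definition}
A non-empty set $\sigma\subset V_{i-1}\cup V_i$ is \emph{$(i,r)$-admissible} if
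\[t_i\leq r\qquad\text{and}\qquad D_i(\sigma)\leq2\min(r,t_{i+1})+5s_i.\]
For $r>0$, let $\mathcal P_r$ be the family of sets that are $(i,r)$-admissible for some $i$. Let $\mathcal P_0$ consist of the singletons of leaves.
\end{definition}

Each $\mathcal P_r$ is closed under taking non-empty subsets, and $\mathcal P_r$ grows with $r$. For all sufficiently negative $i$, only singletons of leaves can be $(i,r)$-admissible. Since $t_i\to\infty$, it follows that for each $\tau\in\bigcup_r\mathcal P_r$ there is a least $r=b(\tau)$ with $\tau\in\mathcal P_r$.

Let $Z$ be the subcomplex of the cube $[0,1]^V$ with cells
\[[\sigma,\tau]=\{z\mid z_v=1\text{ for }v\in\sigma,\ z_v=0\text{ for }v\notin\tau\},\qquad\emptyset\neq\sigma\subset\tau\in\textstyle\bigcup_r\mathcal P_r.\]
Give $[\sigma,\tau]$ the birth $b(\tau)$ and the label $X_\sigma$. Its faces are the cubes $[\sigma',\tau']$ with $\sigma\subset\sigma'\subset\tau'\subset\tau$, so $Z$ is a labelled complex.

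\subsection{Properties of the Cubical Complex}
For a given $r>0$ and non-empty $A\subset X$, let $h$ be the integer with $t_h\leq r<t_{h+1}$, and let $\sigma_A=\{v\in V_h\mid X_v\cap A\neq\emptyset\}$.

\begin{proposition}\label{Prop:Cubical-Good}
The labelled complex $Z$ is good, and its nerve satisfies \eqref{Eq:Sandwich}.
\end{proposition}

\begin{proof}
Both claims are clear at $r=0$, so let $r>0$. The staircase triangulation of $[0,1]^V$ identifies $Z[A]_r$ with the order complex of
\[F=\{\sigma\in\mathcal P_r\mid A\subset X_\sigma\}.\]
If $\diam A\leq2r$, then $D_h(\sigma_A)\leq2r+4.4s_h$, so $\sigma_A\in F$. Conversely, if $\sigma$ is $(i,r)$-admissible, then $s_i\leq\eps r/5$, so
\[\diam X_\sigma\leq D_i(\sigma)+4.4s_i\leq2r+9.4s_i\leq2(1+\eps)r.\]
This proves \eqref{Eq:Sandwich}.

Now suppose $F\neq\emptyset$. For $i\leq h$, let $F_i$ consist of the elements of $F$ that are $(i',r)$-admissible for some $i'\geq i$. Then $F=F_i$ for sufficiently negative $i$.

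If $\sigma$ is $(i,r)$-admissible, then so are $\pi_i\sigma$ and $\sigma\cup\pi_i\sigma$, because all three sets have the same image under $\pi_i$. If $\sigma\in F_{i+1}$, then $\pi_i\sigma=\sigma$. Also, $X_\sigma\subset X_{\pi_i\sigma}$. Hence the relations
\[\sigma\subset\sigma\cup\pi_i\sigma\supset\pi_i\sigma\]
compare three order-preserving self-maps of $F_i$, and $\pi_i$ is homotopic to the identity of $F_i$.

If $i<h$ and $\sigma$ is $(i,r)$-admissible, then $t_{i+1}\leq r$ and
\[D_{i+1}(\pi_i\sigma)\leq D_i(\sigma)+4.4s_{i+1}\leq2t_{i+1}+5s_i+4.4s_{i+1}\leq2\min(r,t_{i+2})+5s_{i+1}.\]
So $\pi_i\sigma$ is $(i+1,r)$-admissible, and $\pi_i$ retracts $F_i$ onto $F_{i+1}$. It follows that $F\simeq F_h$. Finally, $\pi_h\sigma\supset\sigma_A$ for every $\sigma\in F_h$. Thus $\sigma_A\in F_h$, and $\pi_h$ is homotopic to a constant map. Therefore $F_h$ is contractible.
\end{proof}

To count cells, put $\rho_i=115s_i/\eps$, so that $\rho_i\geq2t_{i+1}+5s_i$. For $v\in V_i$, let
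\[N(i,v)=\{u\in V_{i-1}\cup V_i\mid\partial(x_{\pi_i(u)},x_v)\leq\rho_i\}.\]
Call $(i,v)$ \emph{active} if $|N(i,v)|\geq2$. Let $m=2(18000/\eps)^d$.

\begin{lemma}\label{Lem:Active}
Each set $N(i,v)$ has at most $m$ elements, and each node $v$ belongs to at most $m$ active pairs $(i,v)$.
\end{lemma}

\begin{proof}
The representatives of the nodes in $N(i,v)$ lie in $B(x_v,118s_i/\eps)$. The first claim follows from \eqref{Eq:Packing} and the packing bound, applied separately to $V_{i-1}$ and $V_i$.

Suppose $u\in N(i,v)$ and $u\neq v$. If $\pi_i(u)=v$, then $u\in V_{i-1}$ and $v\notin V_{i-1}$, so $i=\ell(v)$. Otherwise, \eqref{Eq:Packing} gives $0.3\cdot11^{\ell^+(v)-1}<\rho_i$, so
\begin{equation}\label{Eq:Window}
1\leq\ell^+(v)-i<1+\log_{11}(384/\eps).
\end{equation}
This leaves at most $2+\log_{11}(384/\eps)\leq m$ values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Doubling}]
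By Proposition~\ref{Prop:Cubical-Good} and Lemma~\ref{Lem:Labelled}, $\mathcal Z$ is a $(1+\eps)$-approximation to $\srips(X)$. If $\tau$ is $(i,r)$-admissible and $|\tau|\geq2$, then $\tau\subset N(i,v)$ for any $v\in\pi_i\tau$, and $(i,v)$ is active. By Lemma~\ref{Lem:Active}, $Z$ therefore has at most $2n(1+m3^m)$ cells. Each is a cube with at most $2m$ facets. For $C$ large enough, this gives (i), and Lemma~\ref{Lem:Flags} gives (ii). The running time is established in Section~\ref{Sec:Computation}.
\end{proof}

\section{Proof of Theorem \ref{Thm:Normed}}\label{Sec:Normed}
Let $X$ lie in a $d$-dimensional normed space $E$. Put $\eta=\eps/4$, so that $(1+\eta)^3\leq1+\eps$, and put $\nu=\eps^{-(d-1)/2}$. Implied constants in this section depend only on $d$. Using Theorem~\ref{Thm:Convex}\,(i), we regard $E$ as a subspace of $\R^m$, with $m=O(\nu)$. Distances, diameters and balls will refer to the $\ell_\infty$-norm of $\R^m$. The exceptions are $\rips(X)$ and $\srips(X)$, which refer to the original norm.

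\subsection{Convex Sets and Grids}
For a non-empty compact convex set $K\subset E$, define $c(K)\in\R^m$ by
\[c(K)_l=\tfrac12\Bigl(\max_{z\in K}z_l+\min_{z\in K}z_l\Bigr),\]
and let
\[W_r=\{c(K)\mid K\subset E,\ \diam K\leq2r\}.\]
The map $c$ is $1$-Lipschitz for the Hausdorff distance, and $K\subset B(c(K),r)$ whenever $\diam K\leq2r$. For $t\in[0,1]$ we have $c((1-t)K+tK')=(1-t)c(K)+tc(K')$, and such Minkowski combinations preserve the bound on the diameter. Hence $W_r$ is convex.

Let $\G$ be the standard cubical decomposition of $\R^m$, with vertex set $\Z^m$. A \emph{box} is a finite subcomplex of $\G$ that is a product of paths, where a path may be a single vertex. Given a width $w>0$, a cube $e\in\G$, and $W\subset\R^m$, let
\[Q^w(e)=\bigcap_{a\text{ a vertex of }e}w\bigl(a+[0,1]^m\bigr),\qquad\G^w(W)=\{e\in\G\mid Q^w(e)\cap W\neq\emptyset\}.\]
Passing to a face of $e$ enlarges $Q^w(e)$, so $\G^w(W)$ is a subcomplex. Arguing one coordinate at a time, we see that $\G^w(B(x,r))$ is a box, and that a non-empty intersection of boxes is a box.

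\begin{lemma}\label{Lem:Convex}
If $W$ is convex and $\Pi$ is a box, then $\Pi\cap\G^w(W)$ is empty or contractible.
\end{lemma}

\begin{proof}
Write $\Pi(W)$ for this complex. We induct on the number of vertices of $\Pi$, the case of one vertex being clear. Suppose the $l$th factor of $\Pi$ contains the edge $[a,a+1]$. Let $\Pi^-$, $\Pi^+$, and $\Pi^0$ be the sub-boxes on which the $l$th coordinate is at most $a$, at least $a+1$, and equal to $a$, respectively. Let $H$ be the hyperplane $z_l=w(a+1)$.

The cubes of $\Pi(W)$ with $l$th factor $[a,a+1]$ are exactly those whose face in $\Pi^0$ lies in $\Pi^0(W\cap H)$. So $\Pi(W)$ is obtained by attaching the cylinder $\Pi^0(W\cap H)\times[0,1]$ to $\Pi^-(W)$ at one end and to $\Pi^+(W)$ at the other.

If one of $\Pi^\pm(W)$ is empty, then so is the cylinder, and we are done by induction. Otherwise, the convex set $W\cap\bigcup_{e\in\Pi}Q^w(e)$ meets both closed sides of $H$, so it meets $H$. Then $\Pi^0(W\cap H)$ is non-empty. All three pieces are now contractible by induction, and hence so is $\Pi(W)$.
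\end{proof}

\subsection{The Complexes at Individual Scales}
Choose $r_0>0$ with $2r_0$ smaller than every non-zero distance in $X$. Let $r_i=(1+\eta)^ir_0$, and let $I$ be the least index with $\diam X\leq2r_I$. Let $w_i$ be the integer power of $2$ in $(\eta r_i,2\eta r_i]$. Then $w_{i+1}\in\{w_i,2w_i\}$.

For $0\leq i\leq I$, an \emph{$i$-cluster} is a connected component of the graph on $X$ joining points at distance at most $2r_i$. An $i$-cluster $Y$ is \emph{small} if $\diam Y\leq2r_i$, and \emph{large} otherwise. If $Y$ is small, let $U_i(Y)$ be a single vertex with label $Y$. If $Y$ is large, let
\[U_i(Y)=\G^{w_i}(W_{r_i})\cap\bigcup_{x\in Y}\G^{w_i}(B(x,r_i)),\]
with labels $\Lambda(e)=\{x\in Y\mid e\in\G^{w_i}(B(x,r_i))\}$. Let $U_i$ be the disjoint union of the complexes $U_i(Y)$.

\begin{lemma}\label{Lem:Scale}
For non-empty $A\subset X$, the complex $U_i[A]$ is empty or contractible. It is non-empty if $\diam A\leq2r_i$, and empty if $\diam A>2r_{i+1}$.
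\end{lemma}

\begin{proof}
If $A$ meets two $i$-clusters, then $\diam A>2r_i$ and $U_i[A]=\emptyset$. If $A$ lies in a small cluster, then $\diam A\leq 2r_i$ and $U_i[A]$ is a point. If $A$ lies in a large cluster, then
\[U_i[A]=\G^{w_i}(W_{r_i})\cap\bigcap_{x\in A}\G^{w_i}(B(x,r_i)),\]
and Lemma~\ref{Lem:Convex} applies. When $\diam A\leq2r_i$, the point $c(\conv A)$ lies in $W_{r_i}$ and in all of these balls, so any vertex $a$ with $c(\conv A)\in Q^{w_i}(a)$ belongs to $U_i[A]$. Conversely, if $a$ is a vertex of $U_i[A]$, then all of the balls meet $Q^{w_i}(a)$, so $\diam A\leq2r_i+w_i\leq2r_{i+1}$.
\end{proof}

\begin{lemma}\label{Lem:Count}
Summed over all $i$ and all large $i$-clusters $Y$, the number of cells of $U_i(Y)$ is at most $n\,2^{O(\nu)}$.
\end{lemma}

\begin{proof}
For each large $i$-cluster $Y$, choose a maximal set $S_{i,Y}\subset Y$ with pairwise distances at least $r_i$. Fix a minimum spanning tree of $X$. Its edges of length at most $2r_i$ with endpoints in $Y$ form a spanning tree of $Y$, whose length $L_{i,Y}$ exceeds $2r_i$. A closed walk of length $2L_{i,Y}$ visits all of $Y$, so $|S_{i,Y}|\leq2L_{i,Y}/r_i$. Summing over the edges $g$ of the tree, with lengths $|g|$, gives
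\begin{equation}\label{Eq:MST}
\sum_{i,Y}|S_{i,Y}|\leq\sum_g\ \sum_{i\,:\,2r_i\geq|g|}\frac{2|g|}{r_i}\leq4n\,\frac{1+\eta}{\eta}\leq\frac{5n}{\eta}.
\end{equation}

Now let $e\in U_i(Y)$. The set $Q^{w_i}(e)$ contains $c(K)$ for some $K$ with $\diam K\leq2r_i$, and it meets $B(y,2r_i)$ for some $y\in S_{i,Y}$. Since $w_i\leq r_i$, we have $K\subset E\cap B(y,4r_i)$. Apply Theorem~\ref{Thm:Convex}\,(ii) to this ball, with parameter $\eta/4$. It gives a family of $2^{O(\nu)}$ convex sets, depending only on $i$ and $y$, with a member $K'$ within Hausdorff distance $\eta r_i$ of $K$. Thus $Q^{w_i}(e)$ meets $B(c(K'),\eta r_i)$.

An interval of length $2\eta r_i<2w_i$ contains at most two points of $w_i\Z$, and meets at most three of the closed intervals between consecutive such points. So each $K'$ accounts for at most $5^m$ cubes $e$. Hence $U_i(Y)$ has at most $|S_{i,Y}|\,2^{O(\nu)}$ cells. The lemma follows from \eqref{Eq:MST}, as $1/\eta\leq2^{O(\nu)}$ for $d\geq2$.
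\end{proof}

\subsection{Assembling the Scales}
For $i<I$, we define a map $f_i\colon U_i\to U_{i+1}$. Each $i$-cluster $Y$ lies in a unique $(i+1)$-cluster $Y'$, and $f_i$ sends $U_i(Y)$ to $U_{i+1}(Y')$ as follows.
\begin{enumerate}
\item If $Y'$ is small, the map is constant.
\item If $Y$ is small and $Y'$ is large, the image is any vertex of $U_{i+1}[Y]$. One exists by Lemma~\ref{Lem:Scale}.
\item If both are large, the map is the identity when $w_{i+1}=w_i$. When $w_{i+1}=2w_i$, it acts in each coordinate by the piecewise linear extension of the map $a\mapsto\lfloor a/2\rfloor$ on $\Z$.
\end{enumerate}
In case (3), $Q^{w_i}(e)\subset Q^{w_{i+1}}(f_i(e))$ for every cube $e$. As $W_r$ and the balls grow with $r$, the image does lie in $U_{i+1}(Y')$. In every case, $f_i$ maps each cube $e$ onto a cube by collapsing some of its interval factors, and $\Lambda(f_i(e))\supset\Lambda(e)$.

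Let $T$ be the mapping telescope of $U_0\to\dots\to U_I$. Its cells are the cubes of the $U_i$ and the mapping cylinders of the maps $e\to f_i(e)$. The mapping cylinder of a projection of cubes $e'\times e''\to e'$ is the product of $e'$ with a pyramid over $e''$. So $T$ is a regular cell complex whose cells are polytopes with at most $2m+2$ facets.

Give the cylinder over $e$ the label $\Lambda(e)$. Let $U_0$ be born at $0$, and for $i<I$, let $U_{i+1}$ and the cylinders over the cubes of $U_i$ be born at $r_i$. This makes $T$ a labelled complex.

\begin{proposition}\label{Prop:Telescope}
The labelled complex $T$ is good, and its nerve satisfies \eqref{Eq:Sandwich}.
\end{proposition}

\begin{proof}
Let $i$ be the largest index such that $U_i$ is born by time $r$. Then $T[A]_r$ is the telescope of $U_0[A]\to\dots\to U_i[A]$, which deformation retracts onto $U_i[A]$. By Lemma~\ref{Lem:Scale}, $T$ is good.

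Either $r<r_i$ or $i=I$. In both cases, each $A\in\rips(X)_r$ has $\diam A\leq2r_i$, so $U_i[A]\neq\emptyset$. Conversely, suppose $U_i[A]\neq\emptyset$. If $i=0$, then $A$ is a singleton. Otherwise $r\geq r_{i-1}$, so $\diam A\leq2r_{i+1}\leq2(1+\eta)^2r$. In the original norm, the diameter of $A$ is then at most $2(1+\eta)^3r\leq2(1+\eps)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Normed}]
A cluster that stays small over many scales contributes a long path to $T$, and we must shorten these paths. Call the vertex $U_i(Y)$ \emph{idle} if $Y$ is both a small $(i-1)$-cluster and a small $i$-cluster. By the choice of $I$, this forces $i<I$. An idle vertex is a proper face of exactly two cells, both edges with label $Y$.

Let $Z$ be obtained by erasing the idle vertices, so that each maximal path through them becomes a single edge. This edge keeps the common label and receives the latest birth on the path. Then $Z$ is a labelled complex, and $Z[A]_r$ is obtained from $T[A]_r$ by retracting some pendant paths. By Proposition~\ref{Prop:Telescope} and Lemma~\ref{Lem:Labelled}, $\mathcal Z$ is a $(1+\eps)$-approximation to $\srips(X)$.

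Suppose $Y$ is a small $i$-cluster whose vertex is not idle. Then either $i$ is the first index at which $Y$ is a cluster, or $Y$ is a large $(i-1)$-cluster. The first case occurs fewer than $2n$ times, since any two clusters are nested or disjoint. The second occurs at most $n\,2^{O(\nu)}$ times, by Lemma~\ref{Lem:Count}. That lemma also bounds the number of cubes coming from large clusters. Every other cell of $Z$ is a cylinder, possibly a merged edge, starting at one of the cells just counted, and at most one starts at each. So $Z$ has at most $n\,2^{O(\nu)}$ cells. This gives (i), and Lemma~\ref{Lem:Flags} gives (ii).
\end{proof}

\section{Proofs of Theorems \ref{Thm:Lower} and \ref{Thm:Slack}}\label{Sec:Lower}
In this section, $\eps\leq1/6$. When $d$ is a doubling dimension, we write $q=2^d$.

\subsection{Realizing Graphs}
We control doubling dimension using a recursive notion. A finite metric space is \emph{$q$-split} if it is a point, or if it can be partitioned into between $2$ and $q$ non-empty $q$-split parts, each with diameter at most half the least distance between points in different parts.

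\begin{lemma}\label{Lem:Split}
Non-empty subsets of a $q$-split space are $q$-split, and a $q$-split space has doubling dimension at most $\log_2q$.
\end{lemma}

\begin{proof}
The first claim follows by induction. In particular, a ball $B(x,r)$ with more than one point has a partition as in the definition. Some point outside the part containing $x$ is within distance $r$ of $x$. So each part has diameter at most $r/2$, and lies in a ball of radius $r/2$.
\end{proof}

A metric space $Y$ \emph{realizes} a graph $\Gamma$ with vertex set $Y$ if, for some $r>0$, non-adjacent vertices are at distance at most $2r$ and adjacent vertices are at distance greater than $2(1+\eps)^2r$. In this case $\rips(Y)_r$ and $\rips(Y)_{(1+\eps)^2r}$ both equal $\Ind\Gamma$, the complex of independent sets of $\Gamma$.

\begin{lemma}\label{Lem:Copies}
Suppose that $Y$ realizes $\Gamma$, and that $\kappa$ independent sets of cardinality $j$ lie in distinct components of the poset $\{A\in\Ind\Gamma\mid|A|\geq(1-2\delta)j\}$. For each $n\geq|Y|$, there is an $n$-point space $X$ such that every $(1+\eps,\delta)$-approximation to $\srips(X)$ has $\dim H_0\geq\lfloor n/|Y|\rfloor\kappa$ at some index. If $Y$ is $q$-split, or lies in a given normed space, or both, then $X$ can be chosen likewise.
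\end{lemma}

\begin{proof}
Form $X$ from $\lfloor n/|Y|\rfloor$ copies of $Y$ and some single points. Add these pieces one at a time, each very far from the union of the previous ones. In a normed space use translates, and otherwise set all new distances equal to one large constant. This preserves the property of being $q$-split.

At the scales $r$ and $(1+\eps)^2r$, the Rips complex of $X$ is the same disjoint union of points and copies of $\Ind\Gamma$. The first coordinate of $\phi^2(j,r)$ is at least $(1-2\delta)j$. Now apply \eqref{Eq:Rank} at $p=(j,r)$.
\end{proof}

\begin{lemma}\label{Lem:Realize}
Let $L=\lfloor\log_2(1/(3\eps))\rfloor$. If $\Gamma$ has a proper coloring with at most $q$ colors, each used at most $q^L$ times, then a $q$-split space realizes $\Gamma$.
\end{lemma}

\begin{proof}
Assign distinct words in $\{1,\dots,q\}^L$ to the vertices of each color. Put two vertices of the same color at distance $2^{-l}$, where $l\geq1$ is the first position at which their words differ. Put two vertices of different colors at distance $1+2^{-L}$ if they are adjacent, and at distance $1$ otherwise.

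Each color class is an ultrametric space with non-zero distances in $[2^{-L},1/2]$, and the triangle inequality follows. Partitioning by color, and then by successive letters, shows that the space is $q$-split. It realizes $\Gamma$ with $r=1/2$, because $1+2^{-L}\geq1+3\eps>(1+\eps)^2$.
\end{proof}

For this value of $L$, we have $L\geq1$ and
\begin{equation}\label{Eq:qL}
(6\eps)^{-d}<q^L\leq(3\eps)^{-d}.
\end{equation}

\subsection{Matchings}
\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
A perfect matching with $m$ edges has $2^m$ independent sets of cardinality $m$, and no larger ones. By Lemma~\ref{Lem:Copies} with $\delta=0$, it suffices to realize this matching by a suitable space. Since we may pass to subsets, it suffices to realize a matching with at least $m_0$ edges.

(i) A matching is bipartite, so Lemma~\ref{Lem:Realize} and \eqref{Eq:qL} apply.

(ii) In the unit sphere of $\ell_p^d$, choose a compact set $\Sigma$ with non-empty relative interior that has diameter at most $1$ and lies in the open positive orthant. The function $\|\cdot\|_p^p$ is strongly convex on $\conv\Sigma$. So there is $\beta=\beta(d,p)>0$ with
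\[\|u+v\|_p\leq2\bigl(1-\beta\|u-v\|_p^2\bigr)\qquad\text{for all }u,v\in\Sigma.\]
As $\Sigma$ is $(d-1)$-dimensional, it contains at least $c_{d,p}\,\eps^{-(d-1)/2}$ points $u_i$ with pairwise distances at least $\sqrt{2\eps/\beta}$. Among the points $\pm u_i$, antipodal pairs are at distance $2$, and all other pairs are at distance at most $2(1-2\eps)$. Since $(1+\eps)^2(1-2\eps)<1$, these points realize a matching.

(iii) Let $L$ be the largest integer with $L2^L\leq1/(1300\eps)$. Then $L+1\leq\log_2(1/\eps)$, so maximality gives $q^L>m_0$. As $m_0\geq2$, we have $L\geq1$. Put $\gamma=1/L$ and $\theta=(4(1+\gamma))^{-1/2}$.

Take orthonormal vectors $h$, $e_\omega$, $e'_\omega$, and $f_{l,s}$, indexed by words $\omega$ of length at most $L$, positions $l$, and letters $s$. For $x\in\{1,\dots,q\}^L$, define
\begin{align*}
a_x&=5h+\sum_{l=1}^L\theta^l\bigl(e_{x_1\cdots x_l}+\sqrt\gamma\,f_{l,x_l}\bigr),\\
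b_x&=-5h+\sum_{l=1}^L\theta^{L+1-l}\bigl(e'_{x_l\cdots x_L}-\sqrt\gamma\,f_{l,x_l}\bigr).
\end{align*}
The two formulas read the word in opposite orders, as in the van der Corput set. Each sum has squared norm $S=(1+\gamma)\sum_{l=1}^L\theta^{2l}\leq1/3$.

We first check that these points form a $q$-split space. Put $T_l=2\sum_{t=l}^L\theta^{2t}$. If $x$ and $y$ first differ at position $l$, then $T_l\leq\|a_x-a_y\|^2\leq(1+\gamma)T_l$. Moreover,
\[(1+\gamma)T_{l+1}\leq(1+\gamma)\theta^2T_l=T_l/4.\]
So partitioning by successive letters shows that $\{a_x\}$ is $q$-split. By symmetry, so is $\{b_x\}$. Each of these sets has diameter less than $2$, and they are at distance at least $10$ from each other. Hence their union is $q$-split.

Next, we have
\[\|a_x-b_y\|^2=100+2S+2\gamma\theta^{L+1}\,|\{l\mid x_l=y_l\}|,\]
and this is at most $100+4S<102$. Let $(2r)^2$ be its value when $x$ and $y$ agree in exactly $L-1$ positions. Then every pair other than the pairs $\{a_x,b_x\}$ is at distance at most $2r$. Using $(1+1/L)^{L+1}\leq4$ and $(1+\eps)^4\leq1+6\eps$, we get
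\[\|a_x-b_x\|^2-(2r)^2=2\gamma\theta^{L+1}\geq\frac1{2L2^L}\geq650\eps>\bigl((1+\eps)^4-1\bigr)(2r)^2.\]
So the points realize a matching with $q^L$ edges.
\end{proof}

\subsection{Error in the Density Parameter}
The components produced by a matching merge as soon as the density parameter drops by one. To keep components apart, we use a code. Write $|z|$ for the Hamming weight of a vector $z$ over $\mathbb F_2$.

We need the following standard form of the existence of expander codes \cite{SS}. There are absolute constants $\alpha\in(0,1)$, $\Delta$, and $M_0$ such that for each $M\geq M_0$, some $M\times2M$ matrix $H$ over $\mathbb F_2$ has at most $\Delta$ non-zero entries in each row and column, and satisfies
\begin{equation}\label{Eq:Expander}
|Hz|\geq|z|\qquad\text{whenever }|z|\leq\alpha M.
\end{equation}
(Take the adjacency matrix of a random biregular graph of large constant degree. Each small set $S$ of columns has at least $|S|$ rows joined to it by exactly one edge.) We may assume that $\alpha M\geq1$ and $2^{M/2}\geq2^{\Delta+1}M$ for all $M\geq M_0$. In particular, $H$ has no zero column.

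\begin{proof}[Proof of Theorem~\ref{Thm:Slack}]
Let $\delta=\alpha/(2\Delta+2)$, and choose $d_0$ so that $2^{d_0}>2^\Delta\max(M_0+1,\Delta^2)$. With $L$ as in Lemma~\ref{Lem:Realize}, let $M=\lfloor2^{-\Delta}q^L\rfloor\geq M_0$, and take $H$ as above.

A vertex of $\Gamma$ is a row of $H$ together with an assignment of bits, of even weight, to the support of that row. Two vertices are adjacent if their assignments disagree at some column. The graph has at most $2^\Delta M\leq q^L$ vertices and maximum degree at most $\Delta^22^\Delta<q$. So it is $q$-colorable, and by Lemma~\ref{Lem:Realize}, a $q$-split space $Y$ realizes it. By \eqref{Eq:qL}, $|Y|\leq n$.

An independent set $A$ contains at most one vertex for each row. Let $z(A)\in\mathbb F_2^{2M}$ be the union of its assignments, extended by zero. Each $z\in\ker H$ restricts to an independent set $A_z$ of cardinality $M$, with $z(A_z)=z$. We claim that the sets $A_z$ lie in distinct components of the poset
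\[\mathcal I=\{A\in\Ind\Gamma\mid|A|\geq(1-2\delta)M\}.\]

Each $A\in\mathcal I$ omits at most $2\delta M$ rows. Hence $|Hz(A)|\leq2\delta M$, and $|z(A)-z(A')|\leq2\delta\Delta M$ for comparable $A,A'\in\mathcal I$. Fix $z\in\ker H$, and suppose $|z(A)-z|\leq2\delta M$. If $A'\in\mathcal I$ is comparable to $A$, then $|z(A')-z|\leq\alpha M$, so \eqref{Eq:Expander} gives
\[|z(A')-z|\leq|Hz(A')|\leq2\delta M.\]
Thus $|z(A)-z|\leq2\delta M$ throughout the component of $A_z$. If this component contains $A_{z'}$, then $|z'-z|\leq\alpha M$, and \eqref{Eq:Expander} forces $z'=z$. This proves the claim.

Since $|\ker H|\geq2^M$, Lemma~\ref{Lem:Copies} gives the lower bound
\[\left\lfloor\frac n{|Y|}\right\rfloor2^M\geq\frac{n\,2^M}{2^{\Delta+1}M}\geq n\,2^{M/2}.\]
By \eqref{Eq:qL}, the theorem holds with $c=2^{-\Delta-2}$.
\end{proof}

\section{Computation}\label{Sec:Computation}
It remains to prove the running time in Theorem~\ref{Thm:Doubling}. We return to the notation of Section~\ref{Sec:Doubling}.

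\subsection{Problem Specification}
We use the model of \cite{HM}, a unit-cost floating-point word RAM with constant-time distance queries. The output is the list of cubes $[\sigma,\tau]$ of $Z$, each with its index $(|X_\sigma|,b(\tau))$ and pointers to its facets. Since $\mathcal Z$ is $1$-critical, this directly describes a chain complex of free persistence modules.

\subsection{Algorithm and Complexity Analysis}
First compute the tree of Theorem~\ref{Thm:Net-Tree} and the numbers $|X_v|$. The children of a node $v$ lie in $N(\ell(v),v)$, so there are at most $m$ of them.

Call $(i,u,v)$ \emph{close} if $u,v\in V_i$ are distinct and $\partial(x_u,x_v)\leq\rho_i$. By Lemma~\ref{Lem:Active}, there are at most $2nm^2$ close triples. Note that $\rho_i+4.4s_{i+1}\leq\rho_{i+1}$. So if $(i,u,v)$ is close, then either $u$ and $v$ are children of one node of level $i+1$, or $(i+1,\pi_{i+1}(u),\pi_{i+1}(v))$ is close. All close triples can therefore be found by searching downward from the pairs of siblings, with $O(m^2)$ distance tests per node and per close triple.

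By \eqref{Eq:Window}, we can store the triple $(i,u,v)$ at $v$, in an array of length $O(m)$ indexed by $\ell^+(v)-i$. This yields the sets $N(i,v)$ for all active pairs: $N(i,v)$ consists of $v$, the nodes $u$ with $(i,u,v)$ close, and the children of those among these nodes that have level $i$.

For each active pair $(i,v)$, list the pairs $\emptyset\neq\sigma\subset\tau\subset N(i,v)$ with $|\tau|\geq2$ and $D_i(\tau)\leq2t_{i+1}+5s_i$. With each, record the least $r$ for which $\tau$ is $(i,r)$-admissible, namely
\[\max\bigl(t_i,\ (D_i(\tau)-5s_i)/2\bigr).\]
Also record $|X_\sigma|$, which is the sum of $|X_u|$ over the nodes $u\in\sigma$ with no parent in $\sigma$. Then add the vertices $[\{v\},\{v\}]$, which are born at $0$ if $v$ is a leaf and at $t_{\ell(v)}$ otherwise.

The list has $O(nm3^m)$ entries, each keyed by $O(m)$ integers smaller than $2n$. One radix sort merges duplicates, keeping the earliest birth, and another locates the facets of each cube. Apart from building the tree, the algorithm takes time $n\,m^{O(1)}3^m$. For $C$ large enough this is $O(n\,2^\mu)$, which completes the proof of Theorem~\ref{Thm:Doubling}.

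\begin{thebibliography}{99}

\bibitem{Alonso}
\'A.~J. Alonso.
\newblock A sparse multicover bifiltration of linear size.
\newblock In {\em Symposium on Computational Geometry (SoCG)}, 2025. arXiv:2411.06986.

\bibitem{BL}
A.~J. Blumberg and M.~Lesnick.
\newblock Stability of 2-parameter persistent homology.
\newblock {\em Foundations of Computational Mathematics}, 24:385--427, 2024.

\bibitem{Bronshtein}
E.~M. Bronshtein.
\newblock $\varepsilon$-entropy of convex sets and functions.
\newblock {\em Siberian Mathematical Journal}, 17:393--398, 1976.

\bibitem{CJS}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
\newblock A geometric perspective on sparse filtrations.
\newblock In {\em Canadian Conference on Computational Geometry}, pages 116--121, 2015.

\bibitem{CKR}
A.~Choudhary, M.~Kerber, and S.~Raghvendra.
\newblock Improved approximate Rips filtrations with shifted integer lattices and cubical complexes.
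\newblock {\em Journal of Applied and Computational Topology}, 5, 2021.

\bibitem{Dudley}
R.~M. Dudley.
\newblock Metric entropy of some classes of sets with differentiable boundaries.
\newblock {\em Journal of Approximation Theory}, 10:227--236, 1974.

\bibitem{EO}
H.~Edelsbrunner and G.~Osang.
\newblock The multi-cover persistence of Euclidean balls.
\newblock {\em Discrete \& Computational Geometry}, 65:1296--1313, 2021.

\bibitem{FGLSS}
U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy.
\newblock Interactive proofs and the hardness of approximating cliques.
\newblock {\em Journal of the ACM}, 43(2):268--292, 1996.

\bibitem{HM}
S.~Har-Peled and M.~Mendel.
\newblock Fast construction of nets in low-dimensional metrics and their applications.
\newblock {\em SIAM Journal on Computing}, 35(5):1148--1184, 2006. arXiv:cs/0409057.

\bibitem{KM}
B.~Kolbe and T.~Mayr.
\newblock Persistence meets resistance: doubling down on hardness, 2026.
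\newblock arXiv:2608.27269.

\bibitem{Lawrence}
J.~Lawrence.
\newblock Lopsided sets and orthant-intersection by convex sets.
\newblock {\em Pacific Journal of Mathematics}, 104(1):155--173, 1983.

\bibitem{LMnerve}
M.~Lesnick and K.~McCabe.
\newblock Nerve models of subdivision bifiltrations, 2024.
\newblock arXiv:2406.07679.

\bibitem{LM}
M.~Lesnick and K.~McCabe.
\newblock Sparse approximation of the subdivision-Rips bifiltration for doubling metrics, 2024.
\newblock arXiv:2408.16716.

\bibitem{McCabe}
K.~McCabe.
\newblock Lower bounds for approximating the Vietoris-Rips filtration, 2026.
\newblock arXiv:2607.06524.

\bibitem{Quillen}
D.~Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Advances in Mathematics}, 28(2):101--128, 1978.

\bibitem{Sheehy12}
D.~R. Sheehy.
\newblock A multicover nerve for geometric inference.
\newblock In {\em Canadian Conference on Computational Geometry}, pages 309--314, 2012.

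\bibitem{Sheehy13}
D.~R. Sheehy.
\newblock Linear-size approximations to the Vietoris--Rips filtration.
\newblock {\em Discrete \& Computational Geometry}, 49(4):778--796, 2013.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
\newblock Expander codes.
\newblock {\em IEEE Transactions on Information Theory}, 42(6):1710--1722, 1996.

\end{thebibliography}

\end{document}
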